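\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Int}{Int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of Sriamorn's Theorem on Multiple\\ Lattice Packings and Coverings with Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sriamorn showed that the $j$-fold lattice packing and covering densities of a triangle are
\[
\frac{2j^2}{2j+1}\qquad\text{and}\qquad\frac{2j+1}{2},
\]
and listed the optimal lattices. We give a short, self-contained proof of both results. It singles out $2j$ lattice vectors, $j$ in each of two adjacent cones. Their abscissae yield both density bounds, and in the case of equality they show that the lattice belongs to the list.
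\end{abstract}

\section{Introduction}

We use $|K|$ for the area of a plane set $K$, $\Int(K)$ for its interior, and $d(\Lambda)$ for the determinant of a lattice $\Lambda\subset\R^2$. Fix an integer $j\ge1$. The translates $K+v$, $v\in\Lambda$, form a \emph{$j$-fold lattice packing} when no point is interior to more than $j$ of them. They form a \emph{$j$-fold lattice covering} when each point belongs to $j$ or more of them, and an \emph{exact $j$-fold lattice tiling} when each point belongs to precisely $j$. This family is denoted by $K+\Lambda$, and $|K|/d(\Lambda)$ is called its density.

Let $\delta_L^j(K)$ be the supremum of the densities of the $j$-fold lattice packings with $K$, and $\vartheta_L^j(K)$ the infimum of the densities of the $j$-fold lattice coverings. The lattices attaining these values form the sets $\Delta_L^j(K)$ and $\Theta_L^j(K)$. An invertible affine map applied to $K$, with its linear part applied to $\Lambda$, changes neither multiplicities nor density. Among triangles we therefore need only consider
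\[
T_0=\{(x,y):\ x\ge0,\ y\ge0,\ x+y\le1\}.
\]

\medskip
\noindent\textbf{Background.} The values $\delta_L^1(T_0)=\frac23$ and $\vartheta_L^1(T_0)=\frac32$ go back to F\'ary \cite{fary}. Sriamorn \cite{sriamorn} settled the problem for all $j$, and we refer to that paper for earlier work on multiple arrangements of circles and other symmetric disks. The proof there attaches a stair polygon to each lattice and bounds its number of steps by an induction on $j$, which matches up the corners of consecutive polygons. The optimal lattices are then found through a separate study of the multiple tilings by one particular stair polygon.

\medskip
\noindent\textbf{Main results.} We give a simpler proof of the following three statements from \cite{sriamorn}. Put $n=2j+1$, let $\Lambda(m,j)$ be the lattice with basis $(1,m)$, $(0,n)$, and let
\[
M_j=\{m\in\{1,\ldots,n\}:\ \gcd(m,n)=\gcd(m+1,n)=1\}.
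\]

\begin{thm}\label{thm_density}
If $T$ is a triangle and $j\ge1$, then
\[
\delta_L^j(T)=\frac{2j^2}{2j+1}\qquad\text{and}\qquad\vartheta_L^j(T)=\frac{2j+1}{2}.
\]
\end{thm}

\begin{thm}\label{thm_lattices}
The optimal lattices for $T_0$ are given by
\[
\Delta_L^j(T_0)=\Bigl\{\tfrac1{2j}\Lambda(m,j):m\in M_j\Bigr\},\qquad
\Theta_L^j(T_0)=\Bigl\{\tfrac1{2j+1}\Lambda(m,j):m\in M_j\Bigr\}.
\]
\end{thm}

\begin{cor}\label{cor_number}
For any triangle $T$, each of $\Delta_L^j(T)$ and $\Theta_L^j(T)$ has $n\prod_{p\mid n}(1-2/p)$ elements, $p$ running over the prime divisors of $n$.
\end{cor}

\medskip
\noindent\textbf{Translative arrangements.} The same density bounds hold for arbitrary families of translates. This is due to Januszewski \cite{januszewski} for simple coverings, to Sriamorn and Wetayawanich \cite{covering} for multiple coverings, and to Sriamorn \cite{packing} for multiple packings. The last two papers thus contain a second proof of the inequalities in Theorem~\ref{thm_density}. They rely on \cite{sriamorn} for sharpness and do not discuss the case of equality. They bound the average number of steps in a family of stair polygons by studying how the polygons meet, dividing the inner corners into two classes, and double counting. Our Lemma~\ref{lem_slide} uses a corresponding division into two cases. We treat only lattice arrangements.

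\medskip
\noindent\textbf{Outline of the proof.} There are three steps.
\begin{enumerate}[(1)]
\item \emph{Construction} (Section~\ref{sec_tiling}). A sum of residues shows that the lattices of Theorem~\ref{thm_lattices} are packing and covering lattices, respectively.
\item \emph{Bounds} (Sections~\ref{subsec_S}--\ref{subsec_bounds}). From each coset of $\Lambda$ we take the first $j$ points in the positive quadrant. This gives a set $S$ of area $j\,d(\Lambda)$. We then name $2j$ lattice vectors and show that a point moving to the right can leave $S$ only at the abscissa of one of them. Both bounds follow by the Cauchy--Schwarz inequality.
\item \emph{Equality} (Section~\ref{subsec_proofs}). For an optimal lattice the $2j$ abscissae are equally spaced. Two of the vectors form a basis, so this determines the projection of $\Lambda$ to the $x$-axis. The symmetries of the triangle do the rest.
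\end{enumerate}

The set $S$, the order that defines it, and the use of the Cauchy--Schwarz inequality are taken from \cite{sriamorn}. For $j=1$, $S$ is the L-shaped tile known from work on Cayley digraphs; see \cite{wong,dougherty}. Summing residues is an old device, familiar from transversals of cyclic Latin squares. Choosing several nearest points in each cone also occurs in the construction of higher-order triangular-distance Delaunay graphs \cite{biniaz}.

The simplification comes from having the $2j$ vectors explicitly. One paragraph (Lemma~\ref{lem_slide}) replaces the analysis of corners and the induction in \cite[Sections~2.2 and~4.2]{sriamorn}, and step (3) replaces the local analysis of tilings in \cite[Section~3.2]{sriamorn}. The tiling theorem of \cite{sriamorn}, which is needed there to find the optimal lattices, becomes a consequence of Theorem~\ref{thm_lattices}. It concerns the polygon
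\[
S(j)=\{(x,y):\ x\ge0,\ y\ge0,\ \lfloor x\rfloor+\lfloor y\rfloor\le2j-1\}.
\]

\begin{thm}\label{thm_tiling}
The lattices $\Lambda$ that make $S(j)+\Lambda$ an exact $j$-fold lattice tiling are precisely the $\Lambda(m,j)$ with $m\in M_j$.
\end{thm}

\section{Preliminaries}

\subsection{Lattice arrangements}

A point $p$ lies in $K+v$ exactly when $p-v\in K$. So $K+\Lambda$ is a $j$-fold packing if and only if every coset $p+\Lambda$ has at most $j$ points in $\Int(K)$. It is a $j$-fold covering (an exact $j$-fold tiling) if and only if every coset has at least (exactly) $j$ points in $K$. If a measurable set $K$ has exactly $j$ points in every coset, then
\begin{equation}\label{eq_area}
|K|=j\,d(\Lambda),
\end{equation}
as one sees by integrating $\sum_{v\in\Lambda}\mathbf 1_K(p+v)=j$ over a fundamental parallelogram.

\subsection{An order on the plane}

Let $Q=[0,\infty)^2$, and for $p=(p_x,p_y)$ let $\sigma(p)=p_x+p_y$. The notation $p\le q$ means $q-p\in Q$. The notation $p\prec q$, read ``$p$ precedes $q$'', means that $(\sigma(p),p_x)$ is lexicographically smaller than $(\sigma(q),q_x)$. The order $\prec$ is total and is preserved by translations. A coset of a lattice has infinitely many points in $Q$, but only finitely many below any given level of $\sigma$. We may therefore speak of its first $j$ points in $Q$.

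\section{Multiple lattice tilings with \texorpdfstring{$S(j)$}{S(j)}}\label{sec_tiling}

\begin{prop}\label{prop_construction}
Let $m\in M_j$. Then $S(j)+\Lambda(m,j)$ is an exact $j$-fold lattice tiling. Consequently $T_0+\frac1{2j}\Lambda(m,j)$ is a $j$-fold packing, and $T_0+\frac1{2j+1}\Lambda(m,j)$ is a $j$-fold covering.
\end{prop}

\begin{proof}
Since $\Lambda(m,j)\subset\Z^2$ and membership in $S(j)$ depends only on the integer parts of the coordinates, it is enough to consider cosets contained in $\Z^2$. Such a coset is given by a congruence $t\equiv ms+c\pmod n$, and it has $n$ points $(s,t)$ with $0\le s,t\le n-1$. As $m$ and $m+1$ are prime to $n$, each of $s$, $t$ and $(s+t)\bmod n$ takes the values $0,\ldots,n-1$ once on these points, and so has sum $jn$. Thus reducing the numbers $s+t$ modulo $n$ lowers their total from $2jn$ to $jn$, which means that exactly $j$ of them are at least $n$. Exactly one equals $n-1$. The remaining $j$ are at most $n-2=2j-1$, and they correspond to the points of the coset in $S(j)$.

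The other two assertions follow from $\Int(2jT_0)\subset S(j)\subset(2j+1)T_0$.
\end{proof}

\section{Proofs of the main results}

\subsection{The first \texorpdfstring{$j$}{j} points of each coset}\label{subsec_S}

Fix a lattice $\Lambda$. Let $S\subset Q$ consist of the first $j$ points in $Q$ of every coset of $\Lambda$. For $p\in Q$, the points of $(p+\Lambda)\cap Q$ that precede $p$ are the points $p-w$ with $w$ in the finite set
\[
W(p)=\{w\in\Lambda:\ 0\prec w,\ w\le p\}.
\]
Hence $p\in S$ if and only if $\card W(p)<j$. In particular $S$ is measurable, and $|S|=j\,d(\Lambda)$ by \eqref{eq_area}.

\begin{lem}\label{lem_inclusion}
\begin{enumerate}[(a)]
\item If $T_0+\Lambda$ is a $j$-fold covering, then $S\subset T_0$.
\item If $T_0+\Lambda$ is a $j$-fold packing, then $S$ contains $T'=\{p\in Q:\sigma(p)<1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The points of $T_0$ precede all other points of $Q$, and every coset has at least $j$ of them.

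(b) The points of $T'$ precede all other points of $Q$. Every coset has at most $j$ of them, because a small shift by $(\varepsilon,\varepsilon)$ moves any finite subset of $T'$ into $\Int(T_0)$.
\end{proof}

\subsection{The \texorpdfstring{$2j$}{2j} vectors}\label{subsec_vectors}

Consider the lattice points in two adjacent cones,
\[
A=\{w\in\Lambda:\ w_y<0\le\sigma(w)\},\qquad B=(\Lambda\cap Q)\setminus\{0\}.
\]
All of them satisfy $0\prec w$, and every lattice point with $w_x>0$ and $\sigma(w)\ge0$ is one of them. The set $A$ is infinite and has finitely many points to the left of any vertical line. Let
\begin{itemize}
\item $a_1,\ldots,a_j$ be the $j$ leftmost points of $A$, from left to right, with ties broken arbitrarily;
\item $b_1\prec\cdots\prec b_j$ be the first $j$ points of $B$.
\end{itemize}
Let $X$ be the set of abscissae of these $2j$ points, so that $\card X\le2j$; see Figure~\ref{fig}.

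\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.34]
  \fill[blue!12] (0,0)--(0,9)--(2,9)--(2,7)--(5,7)--(5,5)--(7,5)--(7,3)--(10,3)--(10,0)--cycle;
  \draw[thick,blue] (0,9)--(2,9)--(2,7)--(5,7)--(5,5)--(7,5)--(7,3)--(10,3)--(10,0);
  \draw[->] (-1,0)--(13.5,0) node[right]{$x$};
  \draw[->] (0,-5.5)--(0,11) node[above]{$y$};
  \draw[dashed] (0,0)--(5.5,-5.5);
  \draw[dotted,thick] (2,0)--(2,7);
  \draw[dotted,thick] (5,-2)--(5,5);
  \draw[dotted,thick] (7,0)--(7,3);
  \draw[dotted,thick] (10,-4)--(10,0);
  \fill (5,-2) circle (6pt) node[right]{$a_1$};
  \fill (10,-4) circle (6pt) node[right]{$a_2$};
  \fill (2,5) circle (6pt) node[right]{$b_1$};
  \fill (7,3) circle (6pt) node[above right]{$b_2$};
  \foreach \p in {(12,1),(4,10),(9,8)}{\draw[fill=white] \p circle (6pt);}
  \node at (3.5,2) {$S$};
  \node at (12,-2) {$A$};
  \node at (12,6) {$B$};
\end{tikzpicture}
\caption{The case $j=2$ for the lattice with basis $(5,-2)$, $(2,5)$. Here $X=\{2,5,7,10\}$ and $|S|=58=2\,d(\Lambda)$.}\label{fig}
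\end{figure}

\begin{lem}\label{lem_slide}
Let $p=(x,y)\in S$ and $q=(x',y)$, where $x'>x$. If the interval $(x,x']$ contains no element of $X$, then $q\in S$.
\end{lem}

\begin{proof}
Suppose $q\notin S$. Then $W(q)\setminus W(p)$ is not empty; let $w$ be its first point. We have $0\le x<w_x\le x'$, so $w$ lies in $A\cup B$ and is none of the $2j$ chosen points.
\begin{itemize}
\item If $w\in A$, then the abscissa of each $a_i$ is at most $w_x\le x'$. Being in $X$, it is at most $x$. The ordinate of $a_i$ is negative, so $a_i\in W(p)$.
\item If $w\in B$, then $0\prec b_i\prec w$ for each $i$. Thus $0\prec w-b_i\prec w$, and also $w-b_i\le w\le q$. So $w-b_i$ is a point of $W(q)$ preceding $w$, and by the choice of $w$ it lies in $W(p)$.
\end{itemize}
In either case $W(p)$ has at least $j$ elements, contrary to $p\in S$.
\end{proof}

The next lemma is needed only for the case of equality.

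\begin{lem}\label{lem_basis}
If $b_1$ has positive abscissa, then $a_1,b_1$ is a basis of $\Lambda$.
\end{lem}

\begin{proof}
Write $a=a_1$ and $b=b_1$. These vectors are independent, since $a_x,b_x>0$ and $a_y<0\le b_y$. If $b_x\ge a_x$, then $b-a$ would be a point of $B$ preceding $b$. If $\sigma(a)\ge\sigma(b)$, then $a-b$ would be a point of $A$ to the left of $a$. Hence $0<b_x<a_x$ and $0\le\sigma(a)<\sigma(b)$. Every point $w$ of the triangle $0ab$, other than a vertex, therefore satisfies
\[
0<w_x<a_x\qquad\text{and}\qquad0\le\sigma(w)<\sigma(b).
\]
If $w$ were a lattice point, it would lie in $A$ or in $B$, against the choice of $a$ or of $b$. So the only lattice points in the triangle are its vertices, and $a,b$ is a basis.
\end{proof}

\subsection{The density bounds}\label{subsec_bounds}

\begin{prop}\label{prop_bounds}
\begin{enumerate}[(a)]
\item If $T_0+\Lambda$ is a $j$-fold covering, then $d(\Lambda)\le\frac1{2j+1}$. Equality implies $X=\frac1{2j+1}\{1,\ldots,2j\}$.
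\item If $T_0+\Lambda$ is a $j$-fold packing, then $d(\Lambda)\ge\frac{2j+1}{4j^2}$. Equality implies $X=\frac1{2j}\{1,\ldots,2j\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The elements of $X\cap(0,1)$ give a partition $0=x_0<x_1<\cdots<x_r=1$ with $r\le2j+1$. Put $\ell_i=x_i-x_{i-1}$. By the Cauchy--Schwarz inequality $\sum\ell_i^2\ge1/r$, with equality only if all the $\ell_i$ are equal. Expanding $(\sum\ell_i)^2=1$ gives
\[
\sum_{i=1}^r\ell_i(1-x_i)=\frac12\Bigl(1-\sum_{i=1}^r\ell_i^2\Bigr),\qquad
\sum_{i=1}^r\ell_i(1-x_{i-1})=\frac12\Bigl(1+\sum_{i=1}^r\ell_i^2\Bigr).
\]

(a) Here $S\subset T_0$. If $(x,y)\in S$ and $x_{i-1}\le x<x_i$, then Lemma~\ref{lem_slide} shows that $(x',y)\in S\subset T_0$ whenever $x<x'<x_i$. Hence $y\le1-x_i$, and
\[
j\,d(\Lambda)=|S|\le\sum_{i=1}^r\ell_i(1-x_i)\le\frac12\Bigl(1-\frac1r\Bigr)\le\frac j{2j+1}.
\]
Equality forces $r=2j+1$ and $x_i=i/(2j+1)$, which accounts for all elements of $X$.

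(b) Here $S\supset T'$, so $S$ contains the segments $\{x_{i-1}\}\times[0,1-x_{i-1})$. By Lemma~\ref{lem_slide} it contains the rectangles $[x_{i-1},x_i)\times[0,1-x_{i-1})$. Moreover, the last of these rectangles, whose height is $\ell_r$, can be extended within $S$ up to the abscissa $c=\inf(X\cap[1,\infty))$. Since $|S|$ is finite, $c$ is finite. So $X$ has an element outside $(0,1)$, and $r\le2j$. Therefore
\[
j\,d(\Lambda)=|S|\ge\sum_{i=1}^r\ell_i(1-x_{i-1})+(c-1)\ell_r\ge\frac12\Bigl(1+\frac1r\Bigr)\ge\frac{2j+1}{4j}.
\]
Equality forces $c=1$, $r=2j$ and $x_i=i/(2j)$, which again accounts for all elements of $X$.
\end{proof}

\subsection{Proofs of the theorems and the corollary}\label{subsec_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_density}]
We may take $T=T_0$. As $|T_0|=\frac12$, Proposition~\ref{prop_bounds} gives $\delta_L^j(T_0)\le\frac{2j^2}{2j+1}$ and $\vartheta_L^j(T_0)\ge\frac{2j+1}2$. The lattices of Proposition~\ref{prop_construction} have determinants $\frac{2j+1}{4j^2}$ and $\frac1{2j+1}$, so they attain these bounds. Such lattices exist because $1\in M_j$.
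\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lattices}]
We have just seen that the listed lattices are optimal. Conversely, let $\Lambda$ be optimal, and put $k=2j$ in the packing case and $k=2j+1$ in the covering case. Then $d(k\Lambda)=n$, and $X=\frac1k\{1,\ldots,2j\}$ by Proposition~\ref{prop_bounds}. By Lemma~\ref{lem_basis}, $\Lambda$ has a basis whose abscissae lie in $X$. Since also $\frac1k\in X$, the linear form $x$ maps $k\Lambda$ onto $\Z$.

The maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(1-x-y,y)$ preserve $T_0$, so their linear parts take $\Lambda$ to optimal lattices. Applying the previous paragraph to these lattices, we find that the forms $y$ and $x+y$ also map $k\Lambda$ onto $\Z$.

Thus $k\Lambda$ is a sublattice of $\Z^2$ of index $n$. It contains $(0,n)$ and a point with abscissa $1$, hence a point $(1,m)$ with $1\le m\le n$. Comparing determinants gives $k\Lambda=\Lambda(m,j)$. The forms $y$ and $x+y$ map this lattice onto $\gcd(m,n)\Z$ and $\gcd(m+1,n)\Z$, so $m\in M_j$.
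\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_number}]
Again we may take $T=T_0$. The lattice $\Lambda(m,j)$ determines $m$ modulo $n$, so both sets have $\card M_j$ elements. For each prime $p\mid n$, the definition of $M_j$ excludes two of the $p$ residues, namely $0$ and $-1$. The Chinese remainder theorem gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tiling}]
One direction is Proposition~\ref{prop_construction}. If $S(j)+\Lambda$ is an exact $j$-fold tiling, then $d(\Lambda)=|S(j)|/j=n$ by \eqref{eq_area}. Since $S(j)\subset nT_0$, the family $T_0+\frac1n\Lambda$ is a $j$-fold covering of density $n/2$. By Theorems~\ref{thm_density} and~\ref{thm_lattices}, $\Lambda=\Lambda(m,j)$ with $m\in M_j$.
\end{proof}

\end{document}
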